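\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Conjecture}[equation]{Conjecture}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{Counting rich lines in high dimensions by reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hablicsek and Scherr on rich lines in $\R^d$. Polynomial partitioning is replaced by a finite procedure which doubles the weight of one point at a time. The proof needs only elementary linear algebra and applies without change in $\C^d$.
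\end{abstract}
\maketitle

\section{Introduction}

A line is \emph{$r$-rich} for a finite set $P$ if it passes through at least $r$ points of $P$. How many such lines can $n$ points in $\R^d$ or $\C^d$ have? Throughout, $d\ge2$, $r\ge2$ and $n\ge1$ are integers.

In the plane the answer is due to Szemer\'edi and Trotter over $\R$, and to T\'oth and Zahl over $\C$.

\begin{Theorem}[\cite{ST,Tot,Zah1}]\label{thm:ST}
A set of $n$ points in the real or complex plane has $O(n^2/r^3+n/r)$ lines that are $r$-rich.
\end{Theorem}

A $d$-dimensional grid has on the order of $n^2/r^{d+1}$ rich lines when $r$ is small compared with $n^{1/d}$. Dvir and Gopi proposed that a set which does much better must concentrate on a flat.

\begin{Conjecture}[\cite{DG}]
If the number of $r$-rich lines of $n$ points in $\C^d$ exceeds a large multiple of $n^2/r^{d+1}+n/r$, then for some $1<t<d$ a $t$-dimensional flat contains $\Omega_d(n/r^{d-t})$ of the points.
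\end{Conjecture}

Using design matrices, they found a hyperplane with $\Omega_d(n/r^{d-2})$ points once the number of rich lines exceeds a large multiple of $n^2/r^d$. Over the reals, Hablicsek and Scherr reached the threshold given by the grid.

\begin{Theorem}[\cite{HS}]\label{thm:HS}
For every $d$ there are $K,N>0$ with the following property. Suppose that $n$ points in $\R^d$ have a set $L$ of at least $Kn^2/r^{d+1}$ lines that are $r$-rich. Then at least $4n^2/r^{d+1}$ members of $L$ lie in a hypersurface of degree at most $r/4$, and at least $Nn/r^{d-1}$ of the points lie in a hyperplane.
\end{Theorem}

Their proof rests on the partitioning theorem of Guth and Katz \cite{GK2}, and through it on the ham sandwich and Borsuk--Ulam theorems. A graph refinement lemma and a joints argument then lead from the hypersurface to the hyperplane. Zahl \cite{Zah2} adapted the method to $\C^d$, with a loss of $n^\epsilon$. Short algebraic proofs of Theorem~\ref{thm:ST} have recently been found \cite{Lew,MX,Two}, but we know of no such proof of Theorem~\ref{thm:HS} for general $d$.

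Here we prove both assertions of Theorem~\ref{thm:HS} from scratch, with no topology, no cells and no graph refinement. The ingredients are orthonormal bases, the Cauchy--Schwarz inequality, and the fact that a non-zero polynomial of degree $m$ in one variable has at most $m$ roots.

\section{Main results}

From now on $\F$ is $\R$ or $\C$, the set $P\subset\F^d$ has $n$ points, and $L$ is a set of $r$-rich lines for $P$. We put
\[A=4^{d+2}\,d!\qquad\text{and}\qquad K=A+4.\]

\begin{Theorem}\label{thm:lines}
Some non-zero polynomial over $\F$ of degree less than $r/4$ vanishes on all but at most $An^2/r^{d+1}$ lines of $L$. In particular, if $\abs{L}\ge Kn^2/r^{d+1}$, then its zero set contains at least $4n^2/r^{d+1}$ lines of $L$.
\end{Theorem}

Differentiating this polynomial produces the hyperplane.

\begin{Theorem}\label{thm:main}
If $\abs{L}\ge \alpha Kn^2/r^{d+1}$ with $\alpha\ge1$, then at least $\alpha n/r^{d-1}$ points of $P$ lie in one hyperplane.
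\end{Theorem}

For $\F=\R$ and $\alpha=1$ these two statements give Theorem~\ref{thm:HS}, with $N=1$. For $\F=\C$ they answer the complex case of the question posed in \cite{HS} and remove the $\epsilon$ from the main theorem of \cite{Zah2}.

\begin{Remark}
That question was also asked for prime fields, where it needs a further hypothesis. Take the whole plane over the field with $q$ elements, and $r=q$. There are $q^2+q$ rich lines and $n^2/r^3=q$, but a curve of degree at most $q/4$ contains at most $q/4$ lines.
\end{Remark}

We now describe our tool. Fix $m\ge0$, let $V$ be the space of polynomials on $\F^d$ of degree at most $m$, and let $D=\dim V=\binom{m+d}{d}$. Given weights $w\colon P\to(0,\infty)$ and a subset $S\subseteq P$, write
\[\norm{f}_S^2=\sum_{q\in S}w(q)\abs{f(q)}^2.\]
The \emph{score} $\sigma_S(p)$ of a point $p\in S$ is the least number such that
\begin{equation}\label{eq:score}
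w(p)\abs{f(p)}^2\le\sigma_S(p)\norm{f}_S^2\qquad\text{for all }f\in V.
\end{equation}
Thus it is the largest share of the mass on $S$ that a polynomial can place at $p$. We shall see that the average of $\sigma_P$ is $D/n$, unless a non-zero member of $V$ vanishes on $P$. Suitable weights bring every point outside a hypersurface up to half of this value.

\begin{Lemma}[Reweighting]\label{lem:weights}
There are weights $w$ and a non-zero $g\in V$ such that $\sigma_P(p)\ge D/(2n)$ for every $p\in P$ with $g(p)\ne0$.
\end{Lemma}

The ideas behind this lemma are not new. The scores are the leverage scores of numerical linear algebra, and the lemma is a weak form of the radial isotropic position of Barthe \cite{Bar} and Forster \cite{For}. Dvir, Saraf and Wigderson \cite{DSW} used that position to study local linear dependencies. The work closest to ours is that of Kroeker and Lund \cite{KL}, who also discuss a related argument of de Borbon and Panov. They contract an exceptional subspace, normalize the remaining vectors by Barthe's theorem, and add up correlations line by line. This corresponds to $m=1$, and Lemma~\ref{lem:weights} could be deduced from \cite[Section~2]{KL}.

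The observation that rich lines create dependencies for polynomials of degree comparable to $r$ is due to Dvir and Gopi \cite{DG}. Our contribution is to combine it with reweighting, and to prove the lemma by a short finite argument. In that argument, changing one weight at a time to control scores follows Cohen et al.\ \cite{CLM}, and doubling weights is familiar from the work of Welzl \cite{Wel}. None of these results is assumed below.

\section{Proof of the main theorems}

We first record a standard identity. It will be applied both to $P$ and to the points on a single line.

\begin{Lemma}\label{lem:sum}
For any weights and any $S\subseteq P$, the sum $\sum_{p\in S}\sigma_S(p)$ equals the dimension of the space $V|_S$ of restrictions to $S$ of members of $V$.
\end{Lemma}

\begin{proof}
Let $e_1,\dots,e_k$ be an orthonormal basis of $V|_S$ for the norm $\norm{\cdot}_S$. If $f|_S=\sum a_ie_i$, then $\norm{f}_S^2=\sum\abs{a_i}^2$. The Cauchy--Schwarz inequality, with equality for $a_i=\overline{e_i(p)}$, gives $\sigma_S(p)=w(p)\sum_i\abs{e_i(p)}^2$. Summing over $p$ yields $\sum_i\norm{e_i}_S^2=k$.
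\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Call $B\subseteq P$ \emph{determining} if no non-zero member of $V$ vanishes on $B$. We may assume that $P$ is determining, since otherwise we can take $g$ to vanish on $P$. By Lemma~\ref{lem:sum}, the average of $\sigma_P$ is then $D/n$ for any weights.

If $B$ is determining, then $\sum_{p\in B}\abs{f(p)}^2$ is a positive definite form on $V$. As $P$ is finite, we can therefore fix $R$ so large that
\begin{equation}\label{eq:R}
\abs{f(q)}^2\le\frac{R}{2n}\sum_{p\in B}\abs{f(p)}^2
\end{equation}
for all determining $B$, all $q\in P$ and all $f\in V$.

Start with all weights equal to $1$. \emph{As long as some point has weight less than $R$ and score $\sigma_P$ less than $D/(2n)$, pick such a point and double its weight.} This stops after finitely many steps. No step decreases any $\norm{f}_P$, so by \eqref{eq:score} a step at most doubles the score of the chosen point and increases no other score. Hence a point whose weight has been doubled has score less than $D/n$ from then on.

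At the end, some point $q$ has at least the average score $D/n$, so $w(q)=1$. Let $B=\{p\in P: w(p)\ge R\}$. If $B$ were determining, then \eqref{eq:R} would give $w(q)\abs{f(q)}^2\le\frac1{2n}\norm{f}_P^2$ for all $f\in V$, and thus $\sigma_P(q)\le1/(2n)<D/n$, a contradiction. So some non-zero $g\in V$ vanishes on $B$. A point of $P$ with $g(p)\ne0$ has weight less than $R$. Since the process has stopped, its score is at least $D/(2n)$.
\end{proof}

The first theorem now follows by double counting.

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Let $m=\lceil r/4\rceil-1$, so that $4m\le r-1$ and
\[D\ge\frac{(m+1)^d}{d!}\ge\frac{r^d}{4^d\,d!}.\]
Take $w$ and $g$ from Lemma~\ref{lem:weights}, and let $L'$ be the set of lines of $L$ on which $g$ does not vanish identically. For $\ell\in L'$ and $p\in\ell\cap P$, call the pair $(p,\ell)$ \emph{light} if $g(p)\neq0$ and $\sigma_{\ell\cap P}(p)\le1/2$.

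\emph{Each line of $L'$ is in at least $r/8$ light pairs.} On a line $\ell$, the members of $V$ are polynomials of degree at most $m$ in one variable. By Lemma~\ref{lem:sum}, the scores $\sigma_{\ell\cap P}$ add up to at most $m+1$, so at most $2m+1$ of them exceed $1/2$. Moreover, $g$ has at most $m$ zeros on $\ell\in L'$. This leaves at least $r-3m-1\ge(r-1)/4\ge r/8$ points.

\emph{Each point of $P$ is in at most $2n/D$ light pairs.} If $(p,\ell)$ is light, then \eqref{eq:score} with $S=\ell\cap P$ shows that
\[w(p)\abs{f(p)}^2\le\sum_{q\in(\ell\cap P)\setminus\{p\}}w(q)\abs{f(q)}^2\qquad\text{for all }f\in V.\]
Suppose that $p$ is in $t\ge1$ light pairs. The $t$ lines meet only at $p$, so adding their inequalities gives $t\,w(p)\abs{f(p)}^2\le\norm{f}_P^2$ for all $f\in V$. This says that $\sigma_P(p)\le1/t$. But $g(p)\ne0$, so $\sigma_P(p)\ge D/(2n)$, and hence $t\le2n/D$.

Comparing the two counts, we obtain
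\[\abs{L'}\le\frac8r\cdot\frac{2n^2}{D}\le A\frac{n^2}{r^{d+1}}.\qedhere\]
\end{proof}

For the hyperplane we follow a chain of partial derivatives. This is a known variant of the joints argument of Guth and Katz \cite{GK1}, and it lets us avoid pruning the incidence graph.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be the polynomial of Theorem~\ref{thm:lines}, and let $L_0$ be the set of lines of $L$ on which it vanishes. Then $\abs{L_0}\ge4\alpha n^2/r^{d+1}$. Choose polynomials $g=g_0,g_1,\dots,g_k$, each a first partial derivative of the one before, such that $g_k$ is a non-zero constant.

For $p\in P$ with $g(p)=0$, let $i(p)\ge1$ be the least index with $g_{i(p)}(p)\ne0$. This value is a coordinate of $\nabla g_{i(p)-1}(p)$, so
\[H_p=\{x\in\F^d:\nabla g_{i(p)-1}(p)\cdot(x-p)=0\}\]
is a hyperplane.

For $\ell\in L_0$, let $j\ge1$ be the least index such that $g_j$ does not vanish identically on $\ell$. Since $\deg g_j<r/4$, at least $3r/4$ points $p\in\ell\cap P$ have $g_j(p)\neq0$, and therefore $i(p)=j$. At each of them the derivative of $g_{j-1}$ along $\ell$ is zero, which means that $\ell\subseteq H_p$.

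There are thus at least $\frac{3r}{4}\abs{L_0}\ge3\alpha n^2/r^d$ pairs $(p,\ell)\in P\times L_0$ with $p\in\ell\subseteq H_p$. Some point $p$ occurs in at least $3\alpha n/r^d$ of them. Each of the corresponding lines carries at least $r-1\ge r/2$ further points of $P$, and these points are all distinct. Hence $H_p$ contains at least $\alpha n/r^{d-1}$ points of $P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998).

\bibitem{CLM} M.~B.~Cohen, Y.~T.~Lee, C.~Musco, C.~Musco, R.~Peng and A.~Sidford, \emph{Uniform sampling for matrix approximation}, arXiv:1408.5099.

\bibitem{DG} Z.~Dvir and S.~Gopi, \emph{On the number of rich lines in truly high dimensional sets}, Proc. 31st Symposium on Computational Geometry (2015), arXiv:1412.1060.

\bibitem{DSW} Z.~Dvir, S.~Saraf and A.~Wigderson, \emph{Breaking the quadratic barrier for 3-LCC's over the reals}, Proc. 46th ACM Symposium on Theory of Computing (2014).

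\bibitem{For} J.~Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002).

\bibitem{GK1} L.~Guth and N.~H.~Katz, \emph{Algebraic methods in discrete analogs of the Kakeya problem}, Adv. Math. \textbf{225} (2010).

\bibitem{GK2} L.~Guth and N.~H.~Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. \textbf{181} (2015).

\bibitem{HS} M.~Hablicsek and Z.~Scherr, \emph{On the number of rich lines in high dimensional real vector spaces}, Discrete Comput. Geom. \textbf{55} (2016).

\bibitem{KL} M.~E.~Kroeker and B.~Lund, \emph{Ordinary lines, point degrees, and matroid density}, arXiv:2610.21415.

\bibitem{Lew} M.~Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{MX} C.~Miao and R.~Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

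\bibitem{ST} E.~Szemer\'edi and W.~T.~Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983).

\bibitem{Tot} C.~D.~T\'oth, \emph{The Szemer\'edi--Trotter theorem in the complex plane}, Combinatorica \textbf{35} (2015).

\bibitem{Two} \emph{A two-page proof of the Szemer\'edi--Trotter theorem in $\F^2$}, arXiv:2612.38644.

\bibitem{Wel} E.~Welzl, \emph{Partition trees for triangle counting and other range searching problems}, Proc. 4th Symposium on Computational Geometry (1988).

\bibitem{Zah1} J.~Zahl, \emph{A Szemer\'edi--Trotter type theorem in $\R^4$}, Discrete Comput. Geom. \textbf{54} (2015).

\bibitem{Zah2} J.~Zahl, \emph{A note on rich lines in truly high dimensional sets}, arXiv:1503.01729.

\end{thebibliography}

\end{document}
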